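\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Incompressible Fields with Prescribed Intermittency\\
and the Slowest Approach to Kolmogorov Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From a Poisson gas of stretched vortices we construct homogeneous, isotropic,
incompressible random velocity fields which satisfy Kolmogorov's equation for
the third moment exactly, with viscosity and forcing included. Their structure
functions of all orders $p\ge1$ can be prescribed as functions of scale, up to
factors independent of the Reynolds number. This answers a question of Robert
and Vargas, and determines which exponents a three-dimensional field obeying
the four-fifths law can have. We also find the slowest rate at which transient
anomalies can die out, and we realize Holdom's probability densities exactly,
at all separations, in one incompressible field.
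\end{abstract}
\vspace{4ex}

Few exact statements can be made about fully developed turbulence. Let
$\delta v_r=e\cdot[u(x+re)-u(x)]$ be the longitudinal velocity difference along
a unit vector $e$, and let $S_p(r)=\langle|\delta v_r|^p\rangle$. In a
statistically steady, homogeneous and isotropic flow the Navier-Stokes
equations give Kolmogorov's equation \cite{k41,frisch},
\begin{equation}
\langle\delta v_r^3\rangle=6\nu\,\frac{dS_2}{dr}
-\frac45\,\varepsilon r\,\Phi(r/L).
\label{kol}\end{equation}
Here $\nu$ is the viscosity, $\varepsilon$ is the dissipation rate, and $\Phi$,
with $\Phi(0)=1$, describes forcing on the scale $L$. The case $\nu=0$,
$L=\infty$ is the four-fifths law. The K41 theory predicts in addition that
$\zeta_p(r)\equiv d\ln S_p/d\ln r$ equals $p/3$. Measured exponents lie closer
to the She-Leveque (SL) values $\zeta_p^{SL}=p/9+2-2(2/3)^{p/3}$ \cite{sl}.

Holdom \cite{holdom} argued that the discrepancy could be a transient. He
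proposed a probability density function (PDF) for $\delta v_r$, a Bessel
function with exponential tails, whose Fourier transform is
\begin{equation}
\langle e^{ik\delta v_r}\rangle=(1+\sigma^2k^2)^{-\tau/2},
\qquad\tau=(r/\rho)^a.
\label{hol}\end{equation}
It gives $S_p\propto\Gamma(\frac{p+\tau}2)/\Gamma(\frac\tau2)$. For $a=2/3$ the
relative exponents pass close to the SL values near $r=35\rho$, and then
approach K41 with corrections of order $r^{-2/3}$. But this PDF is symmetric,
so it cannot satisfy the four-fifths law. It is also specified one separation
at a time, and no velocity field was shown to produce it.

Putting intermittency, incompressibility and the four-fifths law into one field
has proved difficult. Hatakeyama and Kambe \cite{hk} found a negative and
approximately linear third moment for random Burgers vortices. Flandoli and
Gubinelli \cite{fg} obtained prescribed multifractal spectra from a Poisson gas
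of vortex filaments, without the four-fifths law. Robert and Vargas \cite{rv}
obtained that law for a compressible multifractal field, and left open the
construction of a homogeneous, isotropic, intermittent and incompressible field
with positive dissipation. A candidate was studied numerically and
perturbatively in \cite{pgc}. A one-dimensional field was constructed in
\cite{cgrv}, with its skewness resting on a sign condition checked numerically.
Most recently Hamzehloo \cite{ham} determined the exponents allowed by the
four-fifths law when different separations are treated as unrelated random
variables. He showed that such families need not come from a field, and listed
the three-dimensional problem for further work.

We shall construct the fields. We will obtain 1) a field whose PDF is exactly
(\ref{hol}) at every $r$, 2) fields obeying the four-fifths law whose local
exponents pass from SL to K41 values as slowly as is possible, and 3) fields
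obeying (\ref{kol}) with nearly arbitrary structure functions. All are
divergence free, in the sense of distributions when they are not smooth. Their
increments are statistically invariant under translations, rotations and
reflections.

The third result is the main one, and we state it precisely. We write
$f\asymp g$ when $f/g$ lies between positive constants. Fix $\varepsilon>0$ and
$L\le\infty$, and let $F_p(r)>0$ be given for $p\ge1$ and $0<r\le L$. Suppose
that
\begin{itemize}
\item[(a)] $\ln F_p(r)$ is convex in $p$, including the point $p=0$ with
$F_0=1$;
\item[(b)] for each $p$ there are $\alpha_p>0$ and $C_p$ such that, for
$r\le R\le L$,
\[
C_p^{-1}(R/r)^{\alpha_p}\le F_p(R)/F_p(r)\le C_p(R/r)^{p-\alpha_p};
\]
\item[(c)] $F_3(r)\ge\frac45\varepsilon r$.
\end{itemize}
{\em Then for every sufficiently small $\nu\ge0$ there is an ergodic,
isotropic, incompressible field which satisfies (\ref{kol}) exactly at all $r$,
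with
\begin{equation}
\Phi(s)=\frac1{\ln(3/2)}\int_{1/5}^{3/10}e^{-\gamma s^2}\frac{d\gamma}\gamma,
\label{phi}\end{equation}
and which has, for every $p\ge1$,
\begin{equation}
S_p(r)\asymp
\begin{cases}
F_p(\eta)\,(r/\eta)^p, & r\le\eta,\\
F_p(r), & \eta\le r\le L,\\
F_p(L), & r\ge L.
\end{cases}
\label{main}\end{equation}
For $\nu>0$ the field is smooth and $\nu F_2(\eta)/\eta^2\asymp\varepsilon$,
while $\eta=0$ for $\nu=0$. For $L<\infty$ the velocity itself is homogeneous
and has finite moments. The constants in (\ref{main}) depend only on $p$ and on
the constants in (b).}

The function (\ref{phi}) corresponds to a physical forcing.\footnote{If energy
is injected with a normalized spectrum $\pi(k)$, the forcing factor in
(\ref{kol}) is $\int15j_2(kr)(kr)^{-2}\pi(k)\,dk$. The positive spectrum
$\pi\propto k^6e^{-k^2L^2/4\gamma}$ gives $e^{-\gamma r^2/L^2}$.} The three
conditions are close to necessary. Applied to the $S_p$ of any field, (a) is
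H\"older's inequality and (c) follows from the four-fifths law. The triangle
inequality gives $S_p(nr)\le n^pS_p(r)$, so any nondecreasing $S_p$ obeys (b)
with $\alpha_p=0$.

We begin with the properties of Poisson sums which we will need \cite{lp}. Let
$X=\sum_jf(z_j)$, where the $z_j$ form a Poisson process of intensity
$\Lambda$, and let $K_p=\int|f|^pd\Lambda$ be finite for all $p\ge1$. Then all
moments of $X$ are finite, and its characteristic function and cumulants are
given by
\begin{equation}
\ln\langle e^{ikX}\rangle=\int(e^{ikf}-1)\,d\Lambda,\qquad
\kappa_n=\int f^n\,d\Lambda.
\label{camp}\end{equation}
We also have Mecke's formula,
$\langle X\psi(X)\rangle=\int f\,\langle\psi(X+f)\rangle\,d\Lambda$. Take
$\psi(x)=|x|^{p-1}{\rm sgn}\,x$ with $p>1$. For any $\beta>0$ we have
$|\psi(x+f)-\psi(f)|\le\beta|f|^{p-1}+C_{p,\beta}|x|^{p-1}$, and therefore
\[
\bigl|\langle|X|^p\rangle-K_p\bigr|\le\beta K_p
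+C_{p,\beta}\,K_1\langle|X|^p\rangle^{1-1/p}.
\]
This has two consequences,
\begin{equation}
\langle|X|^p\rangle\le C\,(K_p+K_1^p),\qquad\quad
\frac{\langle|X|^p\rangle}{K_p}\to1\quad\text{if}\quad\frac{K_1^p}{K_p}\to0.
\label{mecke}\end{equation}
The first is also true for $p=1$. Here and below $c$ and $C$ are positive
constants which may depend on the order.

Our first field is made of sliding layers.\footnote{Scalar fields built from the
random sets which separate two points appear in \cite{tak}. Incompressibility
ties the velocity to the orientation of the layer, and the volatility
distribution must compensate for this.} Let $0<a<1$. A layer
$z<\hat n\cdot x<z+\ell$ moves parallel to its faces with velocity
$\sigma\sqrt{2G}\,\xi$, where $\xi$ is a standard Gaussian vector in the plane
normal to $\hat n$. This motion is divergence free. We distribute the layers
with intensity
\begin{equation}
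\frac{a(1-a^2)}{4\rho^a}\;d\hat n\;dz\;\ell^{a-2}d\ell\;\,
{\rm Prob}(T>G)\,\frac{dG}G,
\label{layers}\end{equation}
where $d\hat n$ is the uniform probability on the sphere and $T$ is a gamma
variable of shape $(3+a)/2$ and unit scale. We add their velocity fields,
subtracting from each its value at the origin.

A layer contributes to $\delta v_r$ when it contains exactly one of the two
points. With $q=|\hat n\cdot e|$, the positions and thicknesses for which this
happens have measure
\[
\int_0^\infty2\min(rq,\ell)\,\ell^{a-2}d\ell=\frac{2(rq)^a}{a(1-a)}.
\]
Since $\int G^{-1/2}\,{\rm Prob}(T>G)\,dG$ is finite, the sum converges
absolutely in $L^1$ on bounded sets. The contribution of one layer is Gaussian
with variance $2\sigma^2GB$, where $B=1-q^2$. Thus (\ref{camp}) gives
\[
\ln\langle e^{ik\delta v_r}\rangle=-\frac\tau2\int_0^1(1+a)q^a\,dq
\int_0^\infty\bigl(1-e^{-\sigma^2k^2GB}\bigr)\,{\rm Prob}(T>G)\,\frac{dG}G.
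\]
Under the weight $(1+a)q^a$ the variable $B$ has the beta distribution with
parameters $1$ and $(1+a)/2$. These add up to the shape of $T$, so $TB$ is a
unit exponential variable. Changing variable to $t=GB$ we find
\[
\ln\langle e^{ik\delta v_r}\rangle
=-\frac\tau2\int_0^\infty\bigl(1-e^{-\sigma^2k^2t}\bigr)e^{-t}\frac{dt}t
=-\frac\tau2\ln(1+\sigma^2k^2),
\]
which is (\ref{hol}). For $a=1$ the same calculation applies to half-spaces
$\hat n\cdot x>z$ placed with intensity $d\hat n\,dz/\rho$. For $a>1$,
(\ref{hol}) gives $S_1(r)=o(r)$ at small $r$, which contradicts
$S_1(r)\le nS_1(r/n)$. {\em Holdom's PDFs thus belong to an isotropic
incompressible field if and only if $a\le1$.}

Layers have no skewness. To carry energy between scales we use a vortex $W$
stretched along its axis by a localized strain $Z$,\footnote{$W$ is Townsend's
Gaussian eddy \cite{town}. Strained vortices were used as a source of skewness
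in \cite{hk}.}
\begin{align}
W(y)&=(\omega\times y)\,e^{-y^2/2},\nonumber\\
Z(y)&=\left[\left(1-\tfrac16y^2\right)\Sigma y
+\tfrac16(y\cdot\Sigma y)\,y\right]e^{-y^2/4},
\label{eddy}\end{align}
with $\omega=(1,0,0)$ and $\Sigma={\rm diag}(1,-1,0)$. The square bracket has
divergence $\frac12y\cdot\Sigma y$, and its scalar product with $y$ is
$y\cdot\Sigma y$. Hence $Z$ is divergence free, as is $W$. For any eddy shape
$U$ we define
\begin{equation}
g_n^U(s)=\overline{\int\bigl[e\cdot U(y+se)-e\cdot U(y)\bigr]^n\,d^3y},
\label{gn}\end{equation}
where the bar denotes the average over directions $e$.

We can evaluate $g_3$ for $W+Z$ in closed form. The reflection $y_3\to-y_3$
reverses $W$ and preserves $Z$, so the terms odd in $W$ vanish. The exchange
$y_1\leftrightarrow y_2$ reverses $Z$, so the term cubic in $Z$ vanishes. Only
the $WWZ$ term remains. We fix $e$ and average instead over the orientation of
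the eddy, using
\[
\overline{\omega_i\omega_j\Sigma_{kl}}=\tfrac1{10}\left(\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\right).
\]
This is the only isotropic tensor which is symmetric and traceless in $kl$ and
reproduces $\omega\cdot\Sigma\omega=1$. Writing $y=y_\perp+te$ we have
\begin{gather*}
e\cdot W=\omega\cdot(y_\perp\times e)\,e^{-y^2/2},\qquad
e\cdot Z=\Sigma_{kl}Q_{kl}\,e^{-y^2/4},\\
Q_{kl}=\left(1-\tfrac16y^2\right)e_ky_l+\tfrac16t\,y_ky_l.
\end{gather*}
The matrix $Q$ annihilates $y_\perp\times e$ and has trace $t$. The average of
$[\omega\cdot(y_\perp\times e)]^2\,\Sigma_{kl}Q_{kl}$ is therefore
$-y_\perp^2t/15$. With $w(t)=e^{-t^2/2}$ and $h(t)=te^{-t^2/4}$,
\[
g_3^{W+Z}=-\frac15\int y_\perp^2e^{-5y_\perp^2/4}\,d^2y_\perp
\int[w(t+s)-w(t)]^2\,[h(t+s)-h(t)]\,dt.
\]
The first integral is $16\pi/25$. Since $w$ is even and $h$ is odd, the second
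is
\begin{multline*}
2\int w(t-s)^2h(t)\,dt-4\int w(t-s)w(t)h(t)\,dt\\
=\frac{16}5\sqrt{\frac\pi5}\;s\left(e^{-s^2/5}-e^{-3s^2/10}\right).
\end{multline*}
Thus $g_3^{W+Z}$ is a positive multiple of $s^2\Phi'(s)$, with $\Phi$ as in
(\ref{phi}). We set $U=c_0(W+Z)$ and choose $c_0>0$ to make this multiple
$4/5$.

To deal with viscosity we will need the second moment to involve the same
function $\Phi$. We arrange this with a second shape, a pure swirl
$V=\nabla\times[\omega\chi(|y|)]$. A reflection reverses $V$, so $g_3^V=0$.
For any divergence-free shape, the spectral tensor averaged over orientations
is $\frac12(\delta_{ij}-k_ik_j/k^2)\,{\cal E}(k)$, where ${\cal E}$ is the
spherical mean of the squared modulus of the Fourier transform. Hence $g_2$
depends only on ${\cal E}$, and linearly. We have
\[
{\cal E}_V=\tfrac23k^2\hat\chi^2,\qquad
{\cal E}_U=k^2\left[c_1e^{-k^2}+{\cal P}(k^2)\,e^{-2k^2}\right],
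\]
where ${\cal P}$ is a polynomial. The cross term between $W$ and $Z$ has
cancelled by reflection.

Now $\chi=e^{-2\gamma y^2}$ gives $g_2\propto1-e^{-\gamma s^2}$ and
${\cal E}\propto k^2e^{-k^2/4\gamma}$. It follows that $\int_0^st\,\Phi(t)\,dt$
is the $g_2$ belonging to a spectrum $k^2H(k^2)$, where $H$ is a superposition
of the functions $e^{-k^2/4\gamma}$ with a positive continuous weight on
$\frac15\le\gamma\le\frac3{10}$. Because $\frac3{10}>\frac14$, we have
$H\ge ce^{-k^2}$. So for a large enough constant $c_2$ the function
$D=c_2H-{\cal E}_U/k^2$ exceeds $c_2H/2$, and each of its derivatives with
respect to $k^2$ is bounded by a multiple of $D$. Then $\hat\chi=\sqrt{3D/2}$
defines a smooth, rapidly decreasing swirl. With this $V$, and with
$g_n\equiv g_n^U+g_n^V$, we have
\begin{equation}
g_1=0,\qquad g_2(s)=c_2\int_0^st\,\Phi(t)\,dt,\qquad
g_3(s)=\frac45\,s^2\Phi'(s).
\label{g23}\end{equation}

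We now form a gas of these eddies, in the manner of \cite{fg,hs}. An eddy has a
center $x_j$, a size $\ell_j$, an orientation $O_j\in O(3)$ and a real
amplitude $A_j$. Each of the two shapes is distributed independently with
intensity
\begin{equation}
\frac{d^3x}{\ell^3}\,\frac{d\ell}\ell\,dO\,\mu_\ell(dA),\qquad\eta<\ell<L,
\label{gas}\end{equation}
where $dO$ is the uniform probability and $\mu_\ell$ has total mass at most
$8$. The velocity is
\begin{equation}
u(x)=\sum_jA_j\,O_jU_j\bigl(O_j^{-1}(x-x_j)/\ell_j\bigr),
\qquad U_j=U\text{ or }V.
\label{field}\end{equation}
When $L=\infty$ we subtract from each term its value at $x=0$. We write
$m_n(\ell)$ for the moments of $\mu_\ell$ and $M_p(\ell)$ for its absolute
moments. In all our applications
\[
I_p(r)=\int_\eta^LM_p(\ell)\min(1,r/\ell)^p\,\frac{d\ell}\ell
\]
will be finite for every $p\ge1$.

Let $\tilde g_p$ be defined like $g_n$ but with absolute values, so that
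$\tilde g_p(s)\le C\min(1,s)^p$. For the Poisson sum $\delta v_r$ we then have
\begin{equation}
\kappa_n(r)=\int_\eta^Lm_n(\ell)\,g_n(r/\ell)\,\frac{d\ell}\ell,\qquad
K_p=\int_\eta^LM_p(\ell)\,\tilde g_p(r/\ell)\,\frac{d\ell}\ell\le CI_p(r).
\label{cum}\end{equation}
Since $\kappa_1=0$, we have $S_2=\kappa_2$ and
$\langle\delta v_r^3\rangle=\kappa_3$. The bound on $K_p$ holds equally for the
vector increment, and when $L<\infty$ it holds for $u(x)$ itself with $I_p(L)$
on the right. Thus (\ref{field}) converges absolutely in $L^1$ on bounded sets,
is divergence free, and has finite moments. If $\eta>0$ the series for every
derivative converges in the same way, and $u$ is smooth. The field inherits its
symmetries and its ergodicity from the Poisson process, which is mixing under
translations.

The structure functions obey the two-sided bound
\begin{equation}
c\int_JM_p(\ell)\min(1,r/\ell)^p\,\frac{d\ell}\ell\;\le\;S_p(r)\;\le\;
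C\left[I_p(r)+I_1(r)^p\right],
\label{two}\end{equation}
where $J=[\ell_0,2\ell_0]$ is any octave within $[\eta,L]$ and the constants
depend only on $p$. The upper bound is (\ref{mecke}). For the lower bound, let
$X$ be the contribution of the $U$ eddies with $\ell\in J$ centered within a
distance $\ell$ of the first point. Their mean number $\Lambda_0$ is bounded by
a fixed constant. Let $X'$ be an independent copy of $X$. For any value $x$ of
the remaining contribution, which is independent of $X$,
\[
\langle|X+x|^p\rangle\ge2^{-p}\langle|X-X'|^p\rangle
\ge2^{-p}e^{-2\Lambda_0}\int_JM_p(\ell)\,g_p^*(r/\ell)\,\frac{d\ell}\ell.
\]
The last step keeps only the event that $X$ contains one eddy and $X'$ none,
and $g_p^*$ is (\ref{gn}) with absolute values, integrated over $|y|<1$. This
continuous function has no zeros for $s>0$, since otherwise $e\cdot U$, being
analytic, would be periodic along every $e$. It has a positive limit as
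$s\to\infty$. So does $s^{-p}g_p^*$ as $s\to0$, because the strain of $U$ at the
origin is nonzero. Hence $g_p^*\ge c\min(1,s)^p$, which proves (\ref{two}).

The third moment is known exactly. If we put $m_3(\ell)=\ell\,b(\ell)$, then
(\ref{g23}) and (\ref{cum}) give
\begin{equation}
\langle\delta v_r^3\rangle=-\frac45\,r\int_\eta^Lb(\ell)\,
\frac{\partial}{\partial\ell}\Phi(r/\ell)\,d\ell.
\label{third}\end{equation}
For $\eta=0$ and $b=\varepsilon$ this is $-\frac45\varepsilon r\,\Phi(r/L)$,
which is (\ref{kol}) with $\nu=0$. No other moment of the amplitudes enters.

As a first application we supply the skewness missing from Holdom's model. Take
$\eta=0$, $L=\infty$, and let $\mu_\ell$ be a unit mass at
$A=(\varepsilon\ell)^{1/3}$, so that $\kappa_n\propto(\varepsilon r)^{n/3}$. Add
to this an independent field of layers with $a=2/3$. The sum has
$S_2\propto r^{2/3}$ and obeys the four-fifths law, both exactly at all $r$.
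For even $n$, the layers alone give
$S_n/\sigma^n=(n-1)!!\,\tau(\tau+2)\cdots(\tau+n-2)$, in which the coefficients
of $\tau,\dots,\tau^{n/2}$ are all positive. The eddies alter only these
coefficients, by $O((\varepsilon\rho/\sigma^3)^{2/3})$ when
$\varepsilon\rho\le\sigma^3$. Holdom's even-order local exponents are therefore
retained to this accuracy, uniformly in $r$.

We next show that the approach to K41 can be much slower than any power of $r$.
Let $\Delta_p=p/3-\zeta_p^{SL}$, a convex function with $\Delta_0=\Delta_3=0$.
Choose any profile $0<\theta(r)\le1$ with
\begin{equation}
\left|\frac{d\ln\theta}{d\ln r}\right|\le\delta\le\frac12,\qquad
N(r)\equiv\int_r^\infty\theta(\ell)\,\frac{d\ell}\ell<\infty.
\label{prof}\end{equation}
For $0<\lambda\le1$, let $\mu_\ell$ be $\lambda$ times the distribution of
\begin{equation}
A=(\varepsilon\ell/\lambda)^{1/3}\,e^{2N(\ell)/9}\,(2/3)^{Y/3},
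\label{amp}\end{equation}
where $Y$ is a Poisson variable with mean $2N(\ell)$.\footnote{The log-Poisson
form of the SL model is due to \cite{dub}. Cascades whose depth $N$ is not
logarithmic in scale are considered in \cite{cast}.} Then
\[
M_p(\ell)=\lambda^{1-p/3}(\varepsilon\ell)^{p/3}e^{\Delta_pN(\ell)}.
\]
In particular $m_3=\varepsilon\ell$, so with $\eta=0$ and $L=\infty$ the
four-fifths law is exact. {\em For even $n$ the local exponents are
\begin{equation}
\zeta_n(r)=\frac n3-\theta(r)\left[\Delta_n+O(\lambda+\delta)\right]
\label{slow}\end{equation}
at all $r$, with an implied constant depending only on $n$.}

To derive this, write $\kappa_n=\lambda^{1-n/3}(\varepsilon r)^{n/3}k_n$, where
\[
k_n(r)=\int_0^\infty e^{\Delta_nN(r/s)}\,s^{-n/3}g_n(s)\,\frac{ds}s.
\]
The logarithmic slope of $M_n$ lies between $n/3$ and $\zeta_n^{SL}$, and so in
$[\frac23,n-1]$ for $n\ge2$. The coefficient of $ds/s$ is therefore bounded in
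magnitude by $Ce^{\Delta_nN(r)}\min(s,s^{-2/3})$. Applying $r\,d/dr$ multiplies
it by $-\Delta_n\theta(r/s)$, and (\ref{prof}) gives
$|\theta(r/s)/\theta(r)-1|\le\delta\,|\ln s|\,e^{|\ln s|/2}$. Thus for every
$n\ge2$,
\[
k_n=O\bigl(e^{\Delta_nN}\bigr),\qquad
r\frac{dk_n}{dr}=-\theta\Delta_nk_n+O\bigl(\delta\,\theta\,e^{\Delta_nN}\bigr).
\]
For even $n$ the expansion of a moment in cumulants reads
\[
S_n=\lambda^{1-n/3}(\varepsilon r)^{n/3}
\Bigl[k_n+\sum\lambda^{j-1}k_{n_1}\cdots k_{n_j}\Bigr],
\]
summed over partitions of $n$ objects into $j\ge2$ blocks of sizes $n_i\ge2$.
Convexity gives $\sum\Delta_{n_i}\le\Delta_n$, and $N\ge0$. So the sum is
$O(\lambda e^{\Delta_nN})$, and $r\,d/dr$ of it is
$O(\lambda\theta e^{\Delta_nN})$. By (\ref{two}) the whole square bracket is at
least $ce^{\Delta_nN}$. Its logarithmic derivative then gives (\ref{slow}).

For example we may take $\theta=1$ for $r\le\rho$ and
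$\theta=[1+\frac\delta2\ln(r/\rho)]^{-\beta}$ for $r\ge\rho$, with any
$1<\beta\le2$. The exponents then stay near their SL values over all scales
below $\rho$, and relax to K41 only as $(\ln r)^{-\beta}$. The restriction
$\beta>1$ cannot be removed. In any field the flatness $S_4/S_2^2$ is at least
one, so that for all $R>r$
\begin{equation}
\int_r^R\left[2\zeta_2(\ell)-\zeta_4(\ell)\right]\frac{d\ell}\ell
\le\ln\frac{S_4(r)}{S_2(r)^2}.
\label{sum}\end{equation}
Since $\Delta_4-2\Delta_2>0$, no field can satisfy (\ref{slow}) with a small
error term unless $N(r)$ is finite. {\em Among slowly varying profiles,
integrability in $\ln r$ is thus both necessary and sufficient.}

Permanent anomalies are obtained in the same way. Keep only the eddies with
$\ell<L<\infty$, and use (\ref{amp}) with $\lambda=1$ and $N=\ln(L/\ell)$. Then
\[
K_p=(\varepsilon L)^{p/3}(r/L)^{\zeta_p^{SL}}
\int_{r/L}^\infty s^{-\zeta_p^{SL}}\tilde g_p(s)\,\frac{ds}s,
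\]
and the integral has a finite positive limit $B_p$ as $r\to0$. For $p>1$ we
have $\zeta_p^{SL}<p\,\zeta_1^{SL}$, so the second part of (\ref{mecke})
applies. Hence, for every real $p>1$ and as $r\to0$,
\begin{equation}
S_p(r)\sim B_p\,(\varepsilon L)^{p/3}(r/L)^{\zeta_p^{SL}},\qquad
\langle\delta v_r^3\rangle\sim-\frac45\,\varepsilon r.
\label{rv}\end{equation}
This field is homogeneous, isotropic, incompressible and intermittent, with
finite energy and positive dissipation in the sense of the four-fifths law. It
answers the question in \cite{rv}.

We turn to the general result (\ref{main}). An arbitrary $F_p$ need not be the
moment function of any distribution. But condition (a) ensures that at each
scale there is a measure $\mu$ on $A>0$ with
\begin{equation}
F_p\le\int A^p\,\mu(dA)\le6F_p\qquad\text{for }p=0\text{ and all }p\ge1.
\label{six}\end{equation}
The argument adapts one from the theory of entire functions \cite{ek}. Extend
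$\phi(p)=\ln F_p$ linearly to $0\le p\le1$, so that it is convex and continuous
on $[0,\infty)$. Starting from $p_0=0$, let $p_{j+1}$ be as large as possible
subject to the chord of $\phi$ over $[p_j,p_{j+1}]$ lying at most one unit above
$\phi$. Let $l_j(p)$ be the line containing this chord. If $p_{j+1}=\infty$ we
take the limiting line and stop. By continuity the $p_j$ cannot accumulate. We
have $\phi\le l_j\le\phi+1$ on $[p_j,p_{j+1}]$, and $l_j\le\phi$ elsewhere.

Each finite interval contains a point $p_j^*$ where $l_j=\phi+1$, and there
$l_{j\pm1}\le l_j-1$. Since the slopes increase with $j$, we have
$l_{j+1}\le l_j-1$ to the left of $p_j^*$ and $l_{j-1}\le l_j-1$ to its right.
So on $[p_j,p_{j+1}]$ we have $l_{j\pm i}\le\phi-(i-1)$ for all $i\ge1$, and
\[
e^{\phi}\le\sum_ie^{l_i}\le\left(e+\frac2{1-e^{-1}}\right)e^{\phi}<6e^{\phi}.
\]
Each $e^{l_i(p)}$ is the moment function of a point mass, and (\ref{six})
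follows.

For each $\ell\le L$, let $\ell^+$ be the smallest number $2^jL\ge\ell$ with $j$
an integer, any fixed length replacing $L$ when $L=\infty$. We let $|A|$ be
distributed according to $\frac54$ times the measure (\ref{six}) for
$F_p(\ell^+)$. Its total mass is less than $8$, and (b) and (c) give
\begin{equation}
M_p(\ell)\asymp F_p(\ell),\qquad M_3(\ell)\ge\varepsilon\ell.
\label{mp}\end{equation}
The signs of the amplitudes are still free, and we use them to fix the third
moment, as is done for a single separation in \cite{ham}. Given any function
$0\le b(\ell)\le\varepsilon$, we make $A$ positive with probability
$\frac12[1+\ell\,b(\ell)/M_3(\ell)]$, independently of $|A|$. Then
$m_3=\ell\,b(\ell)$ and the $M_p$ are unchanged. For $\nu=0$ we take $\eta=0$
and $b=\varepsilon$ as before.

We must now include viscosity. For $\nu>0$ we define $b$ and the cutoff $\eta$
by
\begin{equation}
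b(\ell)=\frac{15}2\,c_2\,\nu\int_\eta^\ell M_2(t)\,\frac{dt}{t^3},\qquad
b(L)=\varepsilon.
\label{visc}\end{equation}
By (b) the integral diverges at zero, and it converges at infinity if
$L=\infty$. So there is a unique $\eta$, and it tends to zero with $\nu$. We
require $\nu$ to be small enough that $\eta\le L/2$. The integral is then
comparable to the contribution of its first octave, so
$\varepsilon\asymp\nu F_2(\eta)/\eta^2$. Integrating (\ref{third}) by parts
gives
\[
\langle\delta v_r^3\rangle=-\frac45\,\varepsilon r\,\Phi(r/L)
+6\nu\,c_2\,r\int_\eta^LM_2(\ell)\,\Phi(r/\ell)\,\frac{d\ell}{\ell^3}.
\]
By (\ref{g23}) and (\ref{cum}) the last term is $6\nu\,dS_2/dr$. This is
Kolmogorov's equation (\ref{kol}) at every $r$. Its limit $r\to0$ gives
$15\nu\langle(\partial_1u_1)^2\rangle=\varepsilon$, so the viscous dissipation of
the field equals $\varepsilon$ however small $\nu$ is.

It remains to estimate the structure functions. Denote the right side of
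(\ref{main}) by $\hat F_p(r)$. By (b) and (\ref{mp}), the contributions of
successive octaves to $I_p(r)$ fall off geometrically on both sides of the
point of $[\eta,L]$ nearest to $r$. Hence $I_p\le C\hat F_p$. By (a),
$\hat F_1^p\le\hat F_p$, so the upper bound in (\ref{two}) is at most
$C\hat F_p$. Choosing $J$ to contain that nearest point makes the lower bound
at least $c\hat F_p$. This completes the proof of (\ref{main}).

We can now characterize the limiting exponents
$\zeta_p=\lim_{r\to0}\ln S_p/\ln r$. {\em A function $\zeta_p$, $p\ge1$, gives
the exponents of a homogeneous, isotropic, incompressible field with finite
moments and $\langle\delta v_r^3\rangle\sim-\frac45\varepsilon r$ if and only if,
with $\zeta_0=0$ adjoined, it is concave and nondecreasing and $\zeta_3\le1$.}
These are the conditions found in \cite{ham} for unrelated random variables.
For $p\ge1$, requiring a three-dimensional incompressible field adds no further
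restriction.

The necessity is familiar \cite{frisch,ham}. H\"older's inequality gives
concavity. Bounded $S_p$ give $\zeta_p\ge0$, and a nonnegative concave function
on a half-line cannot decrease. Also $S_3\ge|\langle\delta v_r^3\rangle|$. For
sufficiency we use (\ref{main}) with $\nu=0$ and
$F_p=(\varepsilon L)^{p/3}(r/L)^{\zeta_p}$. This applies whenever $0<\zeta_p<p$
for all $p\ge1$, and gives the stronger statement $S_p\asymp r^{\zeta_p}$.
Concavity and monotonicity leave just two other cases, $\zeta_p\equiv1$ and
$\zeta_p\equiv0$. For these we take $|A|=(\varepsilon L)^{1/3}$, and give
$\mu_\ell$ the total mass $\ell/L$ or $[1+\frac12\ln(L/\ell)]^{-2}$
respectively. Then $M_3\ge\varepsilon\ell$, and the signs are chosen as above.
At small $r$, (\ref{two}) gives $cr\le S_p\le Cr\ln(L/r)$ in the first case and
$c/\ln^2(L/r)\le S_p\le C$ in the second, as required.

We stress the limits of these results. The fields are statistical descriptions
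at one instant, and we do not claim that they solve the Navier-Stokes
equations. They satisfy the first of the exact relations between moments,
(\ref{kol}), while the higher ones, which involve the pressure, have not been
imposed. The prefactors in (\ref{main}) are bounded but not prescribed. The
accuracy of (\ref{slow}) is obtained by making the gas dilute, at the price of
a large flatness.

We have seen that Holdom's PDFs can be realized exactly, and that a transient
of the kind he proposed can coexist with the four-fifths law and last far
longer than his model allows. Permanent anomalies, which are favored by the
simulations in \cite{isy}, can be realized as well. Both possibilities satisfy
(a), (b) and (c), so both occur in smooth fields obeying (\ref{kol}) at
arbitrarily large Reynolds number. No argument based only on homogeneity,
isotropy, incompressibility, positivity of probabilities and Kolmogorov's
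equation can therefore decide between them.

\end{document}
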